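\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{loc}}}
\newcommand{\Cb}{C_{\mathrm{b}}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of broadening in anti-plane shear]{A short proof of broadening and loss of ellipticity for anti-plane shear equilibria}
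\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hogancamp constructed global curves of localized anti-plane shear equilibria in an infinite slab. He showed that they broaden into a front for one class of materials and lose ellipticity for another. We give a shorter and more elementary proof of both theorems. By Harnack's inequality, a monotone solution and all of its derivatives are dominated pointwise by its first transversal Fourier coefficient. That coefficient therefore solves a Duffing equation with a bounded variable coefficient, even when the solution is large. One integration of this equation shows that the curve cannot return to its starting point, and also produces the front. No center manifold reduction, moving planes argument, edge point lemma or $P$-function is needed.
\end{abstract}
\maketitle

\section{Introduction}

A family of localized solutions of an elliptic problem on a strip is said to \emph{broaden} if it stays bounded while its width tends to infinity, so that suitable translates converge to a front. Hogancamp \cite{H} proved that this happens along a global curve of anti-plane shear equilibria for one class of elastic materials. For a second class he proved that the curve ends in a loss of ellipticity. Our aim is to give a simpler proof of these two theorems. It rests on three observations.

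First, the equation is invariant under odd reflection in the sides of the strip. We can therefore work on a cylinder without boundary. Only interior estimates are needed there, and the linear part of the equation is a Fourier multiplier. After a rescaling, one application of the implicit function theorem gives the small solutions together with their nondegeneracy.

Second, the linearized operator satisfies a G{\aa}rding inequality that is uniform under this rescaling. This one inequality gives the Fredholm property, the monotonicity of the small solutions, and the persistence of monotonicity along the curve.

Third, and most importantly, Harnack's inequality bounds a monotone solution and its derivatives by its first Fourier coefficient $A(x)$. It follows that
\[
A''=\lambda A-\gamma(x)A^{3}
\]
with $\gamma$ bounded, where $\lambda$ is the loading parameter. The lower bound on $\lambda$, the uniform decay, and the limiting front are all read off from this equation.

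Apart from textbook material, the only result we quote is an abstract continuation theorem for analytic maps between Banach spaces (Theorem~\ref{abstract}), which is also used in \cite{H}.

\subsection{The problem}
Let $I=(-\frac\pi2,\frac\pi2)$ and $\Omega=\R\times I$. An incompressible generalized neo-Hookean solid fills $\Omega\times\R$ and is clamped at its boundary. The deformation $\mathrm{id}+u(x,y)e_3$ is an equilibrium when
\begin{equation}\label{pde}
\nabla\cdot\big(\W'(|\nabla u|^2)\nabla u\big)-b(u,\lambda)=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The strain energy $\W(q)$ and the body force $b(z,\lambda)$ are real analytic, $b$ is odd in $z$, and
\begin{equation}\label{taylor}
\W(q)=q+c_1q^2+c_2q^3+O(q^4),\qquad b(z,\lambda)=(\lambda-1)z+b_1z^3+O(|z|^5),
\end{equation}
with $c_1<0$ and $b_1\le0$. We also assume that
\begin{equation}\label{bcond}
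b(z,\lambda)\ge(\lambda-1)z+b_1z^3\qquad\text{for }z\ge0 .
\end{equation}
Ellipticity is measured by $E(q):=\W'(q)+2q\W''(q)$. The two classes of materials are the following.

\smallskip\noindent\emph{Model I.} Here $c_2>0$, and
\begin{equation}\label{modelI}
E(q)>\xi_1>0,\qquad \W(q)\ge q+c_1q^2+c_2q^3\qquad\text{for }q\ge0 .
\end{equation}
For this model we put $q_1:=\infty$.

\smallskip\noindent\emph{Model II.} There is $q_1\in(0,\infty)$ such that $E>0$ on $[0,q_1)$ and $E(q_1)=0$. Moreover,
\begin{equation}\label{modelII}
q\W'(q)-\W(q)<0\quad\text{for }q>0,\qquad b(\cdot,\lambda)\text{ is concave on }[0,\infty).
\end{equation}

\subsection{Main results}
Fix $\alpha\in(0,1)$. We write $|\cdot|_0$ for the supremum norm and $|\cdot|_{3+\alpha}$ for the norm of the H\"older space $\Cb^{3+\alpha}(\overline\Omega)$. A function $u$ is called \emph{monotone} if it is even in $x$ and in $y$ and
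\begin{equation}\label{mono}
u_x<0\quad\text{in }\Omega\cap\{x>0\},\qquad u_y<0\quad\text{in }\Omega\cap\{y>0\}.
\end{equation}
A \emph{front} is a solution $\tilde u\in\Cb^{3+\alpha}(\overline\Omega)$ of \eqref{pde} with $\tilde u\not\equiv0$, $\tilde u_x\le0$, and $\tilde u\to0$ as $x\to+\infty$. By the Arzel\`a--Ascoli theorem, a front converges together with three derivatives at both ends of the strip. Its limit as $x\to-\infty$ is a solution $U(y)\ge0$ of \eqref{pde} with $U\not\equiv0$.

\begin{theorem}[Model I]\label{thm1}
For Model I there is a continuous curve
\[
\mathcal C=\{(u(s),\lambda(s)):0<s<\infty\}\subset\Cb^{3+\alpha}(\overline\Omega)\times(0,\infty)
\]
of solutions of \eqref{pde} that decay as $|x|\to\infty$. It tends to $(0,0)$ as $s\to0^+$ and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Symmetry and monotonicity)} Every $u(s)$ is monotone.
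\item \textup{(Analyticity)} Near each of its points, $\mathcal C$ has a real analytic reparameterization.
\item \textup{(Bounds on $\lambda$)} There are constants $\lambda^\pm$ with $0<\lambda^-<\lambda(s)<\lambda^+<\infty$ for all large $s$.
\item \textup{(Bounds on displacement)} $\sup_s|u(s)|_{3+\alpha}<\infty$, and $\sup_s|u(s)|_0\le C(c_1,c_2,b_1)$.
\item \textup{(Broadening)} Every sequence $s_n\to\infty$ has a subsequence along which, for suitable $x_n\to\infty$, the translates $u(s_n)(\cdot+x_n,\cdot)$ converge in $C^3_{\mathrm{loc}}(\overline\Omega)$ to a front.
\end{enumerate}
\end{theorem}

\begin{theorem}[Model II]\label{thm2}
For Model II there is a continuous curve $\mathcal C$ of decaying solutions in the same space. It tends to $(0,0)$ as $s\to0^+$, satisfies \textup{(a)} and \textup{(b)} above, and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},start=3]
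\item \textup{(Bounds on $\lambda$)} There is a constant $\lambda^+$ with $0<\lambda(s)<\lambda^+<\infty$ for all $s$.
\item \textup{(Loss of ellipticity)} $\displaystyle\lim_{s\to\infty}\inf_{\overline\Omega}E\big(|\nabla u(s)|^2\big)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{reading}
These are Theorems 1.1 and 1.2 of \cite{H}, with broadening along every sequence instead of along one. Three details of the formulation there have to be corrected.
\begin{enumerate}[label=(\roman*)]
\item The sign of $u_x$ is misprinted in those statements. The sign proved in \cite[Section 3.2]{H} is that of \eqref{mono}.
\item The description of Model I in \cite{H} includes the inequality $c_1^2<\frac53c_2$, presented as a consequence of the other conditions. It is a consequence when $\W$ is cubic, but not in general. We keep only $c_2>0$, without which the theorem is false.
\item The bound on $|u(s)|_{3+\alpha}$ is written as $C(c_1,c_2,b_1)$ in \cite{H}. In the proof there, as here, it also depends on the fixed functions $\W$ and $b$. No bound in terms of the three coefficients alone is possible.
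\end{enumerate}
Appendix~\ref{examples} gives examples for (ii) and (iii).
\end{remark}

\subsection{History}
Global continuation in nonlinear elasticity on bounded domains was developed by Healey and Simpson \cite{HS}, among others. Broadening arose in the theory of internal solitary waves, as an alternative in the work of Amick and Turner \cite{AT} and in the computations of Turner and Vanden-Broeck \cite{TV}. For \eqref{pde}, Chen, Walsh and Wheeler found small solutions by a center manifold reduction \cite{CWW22}, and global curves of fronts when $b_1+2c_1>0$ \cite{CWW21}.

The closest earlier work is \cite{H}; see also the thesis \cite{Hthesis}. We know of no other proof of its theorems. It takes the existence, uniqueness and nondegeneracy of small solutions from the center manifold theory of \cite{CWW22}. It proves monotonicity by moving planes and a study of nodal patterns with Serrin's edge point lemma. It also uses the Fredholm theory of limiting operators, the Payne--Philippin maximum principle, and a compactness-or-front lemma from \cite{CWW18}. We use none of these. We do keep the overall plan of \cite{H}, which is to continue a local curve inside the class of monotone solutions. We also keep its two uses of the conserved quantity, which are reproved in Lemmas~\ref{sup} and~\ref{nofront}.

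The devices that we use instead are known in other settings. Passing to a periodic problem by reflection is familiar from Healey and Kielh\"ofer \cite{HK}. The long-wave rescaling goes back to Friedrichs and Hyers \cite{FH}, and we use it in the manner of Friesecke and Pego \cite{FP} and Stefanov and Wright \cite{SW}. Lemma~\ref{open} is an energy version of the maximum principle for small domains \cite{BN}. Lemma~\ref{gradient} uses the doubling of variables of Ishii and Lions \cite{IL}. The Liouville property in Lemma~\ref{amplitude} is well known; a similar argument appears in \cite{BG}.

\subsection{Preliminaries}
Let $\Hs^m$ be the space of real functions in $H^m(\R\times\R/2\pi\mathbb Z)$ that are even in $x$ and in $y$ and satisfy $u(x,y+\pi)=-u(x,y)$. Such functions contain only the modes $\cos ky$ with $k$ odd, and they vanish on $\partial\Omega$ if $m\ge1$. Put
\[
X:=\Hs^5,\qquad Y:=\Hs^3,\qquad \OO:=\{(u,\lambda)\in X\times(0,\infty):|\nabla u|_0^2<q_1\}.
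\]
Then $X\subset\Cb^{3+\alpha}$ and $Y\subset\Cb^1$, and the corresponding derivatives tend to zero as $|x|\to\infty$. The left side of \eqref{pde} is
\[
\F(u,\lambda):=\mathfrak a(\nabla u):D^2u-b(u,\lambda),\qquad \mathfrak a(p):=\W'(|p|^2)\,\mathrm{Id}+2\W''(|p|^2)\,p\otimes p .
\]
It preserves the symmetries because $b$ is odd. Analytic functions act analytically by composition on the Banach algebra $H^3$, so $\F\colon\OO\to Y$ is real analytic. With $q=|p|^2$, the eigenvalues of $\mathfrak a(p)$ are $E(q)$ and $\W'(q)=\int_0^1E(\tau^2q)\,d\tau$. Hence the equation is uniformly elliptic when $|\nabla u|^2\le M<q_1$, and $\mathfrak a\ge\xi_1\mathrm{Id}$ in Model I.

Write $Ju:=(u,\nabla u,D^2u)$. By \eqref{taylor},
\begin{equation}\label{split}
\F(u,\lambda)=(\Delta+1-\lambda)u+\NN(Ju,\lambda),\qquad \NN(j,\lambda)=\NN_3(j)+O(|j|^5),
\end{equation}
where $\NN$ is analytic and $\NN_3(Ju)=2c_1\nabla\cdot(|\nabla u|^2\nabla u)-b_1u^3$. Let $\varphi(y):=\cos y$ and $Pf:=\frac2\pi\int_If\varphi\,dy$. We set
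\[
\theta:=\NN_3(J\varphi)=-6c_1\sin^2y\cos y-b_1\cos^3y,\qquad \kappa:=P\theta=-\tfrac34(b_1+2c_1)>0 .
\]
The function $V(t):=\sqrt{2/\kappa}\,\sech t$ solves $V''=V-\kappa V^3$. Finally, define the rescaling
\[
(R_\epsilon v)(x,y):=\epsilon\,v(\epsilon x,y).
\]

We use Wirtinger's inequality $\int_Iw^2\le\int_Iw_y^2$ for $w\in H^1_0(I)$, the interior Schauder and $H^m$ estimates, and the following two facts \cite[Theorem 8.24 and Corollary 8.21]{GT}. Suppose that $\nabla\cdot(a\nabla w)=cw$ in a connected open set $D$, where $a$ is bounded and uniformly positive definite and $c$ is bounded. Let $K\subset D$ be compact. Then $w$ is bounded in some H\"older norm on $K$ by $C\sup_D|w|$ (De Giorgi--Nash). If $w\ge0$, then $\sup_Kw\le C\inf_Kw$ (Harnack); in particular, $w>0$ or $w\equiv0$. The constants and the H\"older exponent depend only on $K$, $D$ and the bounds on the coefficients.

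\subsection{Plan of the article}
Section~\ref{sec:local} constructs the small solutions and proves the G{\aa}rding inequality. Section~\ref{sec:global} extends them to a global curve of monotone solutions. Section~\ref{sec:bounds} contains the a priori bounds and the equation for $A$. The two theorems are deduced in Section~\ref{sec:proofs}. Statements apply to both models unless one is named.

\section{Local bifurcation}\label{sec:local}

\subsection{Existence and uniqueness}
We put $\lambda=\epsilon^2$ and take the linear part of \eqref{split}, suitably rescaled, as the unknown. This makes the limit $\epsilon\to0$ regular.

\begin{theorem}[Local curve]\label{local}
There is a continuous curve $\Cloc=\{(u^\epsilon,\epsilon^2):0<\epsilon<\epsilon_0\}\subset\F^{-1}(0)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $\epsilon\to0$, we have $u^\epsilon\to0$ in $X$ and $R_\epsilon^{-1}u^\epsilon\to V\varphi$ in $Y$.
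\item $\F_u(u^\epsilon,\epsilon^2)\colon X\to Y$ is invertible.
\item Suppose that $(u_n,\epsilon_n^2)\in\F^{-1}(0)$, $\epsilon_n\to0^+$, and $R_{\epsilon_n}^{-1}Ju_n\to VJ\varphi$ uniformly. Then $u_n=u^{\epsilon_n}$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\eta,k)$, with $k$ odd, be the Fourier variables dual to $(t,y)=(\epsilon x,y)$. For $0<\epsilon\le1$, let $K_\epsilon$ be the multiplier with symbol
\[
m_\epsilon:=\big(1+\eta^2+\epsilon^{-2}(k^2-1)\big)^{-1},
\]
and let $T_\epsilon$ be the vector of multipliers with symbols $(i\epsilon\eta)^\mu(ik)^\nu m_\epsilon$, where $\mu+\nu\le2$. The substitution $u=R_\epsilon K_\epsilon f$ is an isomorphism from $Y$ to $X$, and it gives
\begin{equation}\label{conj}
Ju=R_\epsilon T_\epsilon f,\qquad \F(u,\epsilon^2)=-\epsilon^2R_\epsilon\G(f,\epsilon),\qquad \G(f,\epsilon):=f-g(T_\epsilon f,\epsilon).
\end{equation}
Here $g(j,\epsilon):=\epsilon^{-3}\NN(\epsilon j,\epsilon^2)$ extends analytically to $\epsilon=0$, with $g(\cdot,0)=\NN_3$.

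For $|k|\ge3$ the symbols of $T_\epsilon$ are bounded by $2\epsilon^2$. For $|k|=1$ they are bounded by $\epsilon$ if $\mu\ge1$, and are independent of $\epsilon$ if $\mu=0$. So, as $\epsilon\to0$, the operators $T_\epsilon\colon\Hs^m\to H^m$ converge in norm, for every $m$, to
\[
T_0f:=\beta_f(t)\,J\varphi(y),\qquad \beta_f:=(1-\partial_t^2)^{-1}Pf .
\]
They are also norm continuous for $\epsilon>0$, since the $\epsilon$-derivatives of the symbols are $O(1/\epsilon)$. Thus $\G$ and $\G_f$ are continuous on $Y\times[0,1]$, and $\G(f,0)=f-\beta_f^3\theta$.

The function $f^0:=V^3\theta$ has $\beta_{f^0}=V$, so $\G(f^0,0)=0$. The derivative at this point is
\[
G_0\phi:=\phi-3V^2\beta_\phi\,\theta .
\]
We claim that $G_0$ is invertible on each $\Hs^m$. It is a compact perturbation of the identity, because $\phi\mapsto\beta_\phi$ is smoothing and $V$ decays. If $G_0\phi=0$, then $\beta=\beta_\phi$ is an even, decaying solution of $\beta''=\beta-3\kappa V^2\beta$. Since $V'$ solves the same equation, the Wronskian $\beta V''-\beta'V'$ is constant, and hence zero. At $t=0$ this gives $\beta(0)=0$. As $\beta'(0)=0$ too, we get $\beta=0$ and $\phi=0$, which proves the claim.

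The implicit function theorem now gives a continuous family $f^\epsilon\in Y$, $0\le\epsilon<\epsilon_0$, with $\G(f^\epsilon,\epsilon)=0$ and $\G_f(f^\epsilon,\epsilon)$ invertible. Put $u^\epsilon:=R_\epsilon K_\epsilon f^\epsilon$. We have $T_\epsilon f^\epsilon\to VJ\varphi$ in $H^3$. On that space $R_\epsilon$ is strongly continuous in $\epsilon$ and has norm at most $\epsilon^{1/2}$. After decreasing $\epsilon_0$, the continuity of the curve, (a) and (b) therefore follow from \eqref{conj}.

For (c), write $u_n=R_{\epsilon_n}K_{\epsilon_n}f_n$ and $\phi_n:=f_n-f^{\epsilon_n}$. Both $T_{\epsilon_n}f_n$ and $T_{\epsilon_n}f^{\epsilon_n}$ converge uniformly to $VJ\varphi$. Subtracting the two equations gives $\phi_n=g_n\cdot T_{\epsilon_n}\phi_n$, where $g_n\to D\NN_3(VJ\varphi)$ uniformly. The operators $\phi\mapsto\phi-g_n\cdot T_{\epsilon_n}\phi$ converge to $G_0$ in the $L^2$ operator norm. They are thus injective on $\Hs^0$ for large $n$, and $\phi_n=0$.
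\end{proof}

\subsection{Linearized problem}
Let $(u,\lambda)\in\F^{-1}(0)$. By the Schauder estimates, all derivatives of $u$ are bounded. The operator $L:=\F_u(u,\lambda)$ and its quadratic form are
\[
Lw=\nabla\cdot\big(\mathfrak a(\nabla u)\nabla w\big)-b_z(u,\lambda)w,\qquad Q(w):=\int_\Omega\big(\mathfrak a(\nabla u)\nabla w\cdot\nabla w+b_z(u,\lambda)w^2\big).
\]
Differentiating \eqref{pde} gives $Lu_x=Lu_y=0$.

\begin{lemma}[G{\aa}rding inequality]\label{garding}
Let $(u,\lambda)\in\F^{-1}(0)$ with $|\nabla u|_0^2\le M<q_1$ and $\lambda\le\Lambda$, and put $\rho(x):=\max_y(u^2+|\nabla u|^2)$. There are $c,C>0$, depending only on $M$ and $\Lambda$, such that
\begin{equation}\label{gard}
Q(w)\ge c\int_\Omega(w_x^2+\lambda w_y^2)-C\int_\Omega\rho\,w^2\qquad\text{for all }w\in H^1_0(\Omega).
\end{equation}
Moreover, $L\colon X\to Y$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
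Let $\mu(x)$ be the least eigenvalue of $\mathfrak a(\nabla u)$ on $\{x\}\times\overline I$. Since $|u|_0\le\frac\pi2\sqrt M$, ellipticity and \eqref{taylor} give $c\in(0,1]$ and $C$ such that
\[
\mu\ge c(1+\Lambda),\qquad \mu\ge1-\tfrac12C\rho,\qquad b_z(u,\lambda)\ge\lambda-1-\tfrac12C\rho .
\]
Apply Wirtinger's inequality to the term $(\mu-c\lambda)w_y^2$ on each vertical segment. This gives
\[
Q(w)\ge\int_\Omega\big(cw_x^2+c\lambda w_y^2+(\mu-c\lambda+b_z)w^2\big),
\]
and $\mu-c\lambda+b_z\ge-C\rho$. This proves \eqref{gard}.

Since $\rho$ vanishes at infinity, there is an even $\chi\in C_c^\infty(\R)$ for which $Q(w)+\int_\Omega\chi(x)w^2$ is coercive on $\Hs^1$. By the Lax--Milgram theorem and elliptic regularity on the cylinder, $\chi-L\colon X\to Y$ is invertible. Multiplication by $\chi$ is compact from $X$ to $Y$, so $L$ is Fredholm of index zero.
\end{proof}

\section{Global bifurcation}\label{sec:global}

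\subsection{Background theory}
The following version of the theory of Dancer \cite{D} and of Buffoni and Toland \cite{BT} is due to Chen, Walsh and Wheeler \cite[Theorem 6.1]{CWW18}. We use the formulation for a general open set given in \cite[Theorem D.1]{TWW}.

\begin{theorem}[Analytic continuation]\label{abstract}
Let $X,Y$ be Banach spaces and let $\OO\subset X\times\R$ be open, with $(0,0)\in\partial\OO$. Let $\F\colon\OO\to Y$ be real analytic, with $\F_u$ Fredholm of index zero on $\F^{-1}(0)$. Let $\Cloc\subset\F^{-1}(0)$ be a continuous graph over an interval $0<\lambda<\lambda_*$ that tends to $(0,0)$ as $\lambda\to0$, and suppose that $\F_u$ is invertible along it.

Then $\Cloc$ is the initial part of a continuous curve $\mathcal C=\{(u(s),\lambda(s)):0<s<\infty\}\subset\F^{-1}(0)$. This curve has a real analytic reparameterization near each of its points, and lies outside $\Cloc$ for large $s$. With
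\[
N(s):=\|u(s)\|_X+|\lambda(s)|+\frac1{\dist\big((u(s),\lambda(s)),\partial\OO\big)},
\]
one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N(s)\to\infty$ as $s\to\infty$.
\item There are $s_n\to\infty$ such that $N(s_n)$ is bounded but $u(s_n)$ has no subsequence converging in $X$.
\end{enumerate}
\end{theorem}

Theorem~\ref{local} and Lemma~\ref{garding} verify the hypotheses. From now on $\mathcal C$ is the resulting curve.

\subsection{Monotonicity}
Define
\[
\Sol:=\{(u,\lambda)\in\F^{-1}(0):u\text{ is monotone}\},\qquad \Sol_M:=\{(u,\lambda)\in\Sol:|\nabla u|_0^2\le M\}\quad(M<q_1).
\]
Solutions in $\Sol$ are positive in $\Omega$. If $(u,\lambda)\in\F^{-1}(0)$ satisfies \eqref{mono} with non-strict inequalities and $u\not\equiv0$, then $(u,\lambda)\in\Sol$. Indeed, neither $u_x$ nor $u_y$ can vanish identically, so Harnack's inequality for $L$ makes both inequalities strict.

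In the next lemma $\epsilon_n$ is allowed to tend to zero. It therefore covers the start of the curve as well as its other points.

\begin{lemma}[Open property]\label{open}
Let $(u_n,\epsilon_n^2)\in\F^{-1}(0)$, with $\epsilon_n>0$ bounded and $|\nabla u_n|_0^2\le M<q_1$. If $v_n:=R_{\epsilon_n}^{-1}u_n$ converges in $Y$ to a monotone function $v$, then $u_n$ is monotone for large $n$.
\end{lemma}

\begin{proof}
Let $w_n$ be the positive part of $\partial_xu_n$ on $\Omega\cap\{x>0\}$, extended by zero to $\Omega$. Since $\partial_xu_n$ vanishes on the boundary of this half-strip, $w_n\in H^1_0(\Omega)$. Testing the equation $L\partial_xu_n=0$ with $w_n$ gives $Q(w_n)=0$.

Suppose that $w_n\ne0$ along a subsequence. Let $\hat w_n$ be the multiple of $R_{\epsilon_n}^{-1}w_n$ with $\int_\Omega|\nabla\hat w_n|^2=1$. After division by $\epsilon_n^2$, inequality \eqref{gard} yields
\begin{equation}\label{concentrate}
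1\le C\int_\Omega\sigma_n(t)\,\hat w_n^2,\qquad \sigma_n(t):=\max_y\big(v_n^2+|\nabla v_n|^2\big).
\end{equation}
The $\hat w_n$ are bounded in $H^1_0(\Omega)$. At each point they vanish for large $n$, because $v$ is monotone. By Rellich's theorem they tend to zero in $L^2$ on bounded sets. Meanwhile $\sigma_n$ converges uniformly to a function that vanishes at infinity. So the right side of \eqref{concentrate} tends to zero, a contradiction.

Thus $\partial_xu_n\le0$ in $\Omega\cap\{x>0\}$ for large $n$. It follows that $u_n\ge0$ in $\Omega$, and hence that $\partial_yu_n\le0$ on $y=\frac\pi2$. Also $\partial_yu_n=0$ on $y=0$. The same argument therefore applies to the positive part of $\partial_yu_n$ on $\Omega\cap\{y>0\}$. Since $u_n\not\equiv0$ for large $n$, both inequalities are strict.
\end{proof}

\begin{theorem}[Global monotonicity]\label{globalmono}
The curve $\mathcal C$ lies in $\Sol$.
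\end{theorem}

\begin{proof}
Consider the set of $s$ for which $u(s)$ is monotone. By Lemma~\ref{open} it is open, and by the same lemma and Theorem~\ref{local}(a) it contains all small $s$. At a limit point $s>0$, the non-strict form of \eqref{mono} holds. Moreover $u(s)\not\equiv0$: for $\lambda>0$ the multiplier $\F_u(0,\lambda)=\Delta+1-\lambda$ is invertible, so all solutions near $(0,\lambda)$ are trivial. The set is therefore closed as well, and equals $(0,\infty)$.
\end{proof}

\section{Uniform regularity and bounds on the loading parameter}\label{sec:bounds}

The estimates in this section hold for all monotone solutions, whether or not they lie on $\mathcal C$.

\subsection{A conserved quantity and a gradient bound}
Let $B(z,\lambda):=\int_0^zb(\zeta,\lambda)\,d\zeta$. For a solution of \eqref{pde}, put
\begin{equation}\label{ham}
\mathcal H:=\int_I\big(\W(|\nabla u|^2)-2\W'(|\nabla u|^2)u_x^2+2B(u,\lambda)\big)\,dy .
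\end{equation}
The $x$-derivative of the integrand is $2\partial_y(\W'u_xu_y)$, and $u_x=0$ on $\partial\Omega$. So $\mathcal H$ is independent of $x$. Letting $x\to+\infty$, we see that $\mathcal H=0$ on $\Sol$ and for every front.

\begin{lemma}[Upper bounds]\label{sup}
Both $|u|_0$ and $\lambda$ are bounded on $\Sol$. In Model I the bounds depend only on $c_1,c_2,b_1$.
\end{lemma}

\begin{proof}
Evaluate \eqref{ham} at $x=0$, where $u_x=0$. By \eqref{bcond},
\begin{equation}\label{ham0}
\int_I\big(\W(u_y^2)+(\lambda-1)u^2+\tfrac12b_1u^4\big)\Big|_{x=0}\,dy\le0 .
\end{equation}
Since $\W\ge0$ on $[0,q_1)$, this gives $\lambda\le1+\frac12|b_1||u|_0^2$. It remains to bound $|u|_0$. In Model II we have $|u|_0\le\frac\pi2\sqrt{q_1}$. In Model I, define $\tau>0$ by $\tau^6=\frac1\pi\int_Iu_y(0,y)^6\,dy$, so that $|u|_0=u(0,0)\le\frac\pi2\tau$. From \eqref{ham0}, \eqref{modelI}, and the inequalities of Wirtinger and H\"older,
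\[
c_2\tau^6\le|c_1|\tau^4+\tfrac12|b_1||u|_0^4\le\big(|c_1|+4|b_1|\big)\tau^4 .
\]
This bounds $\tau$.
\end{proof}

\begin{lemma}[Gradient bound]\label{gradient}
In Model I, $\Sol=\Sol_M$ for some $M<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sup} there is $C_0$ such that $|u|,|b(u,\lambda)|\le C_0$ on $\R^2$ for all $(u,\lambda)\in\Sol$. Fix $K>\max\{2C_0,C_0/(4\xi_1)\}$ and let $\omega(r):=K(2r-r^2)$. We claim that
\[
u(p)-u(p')-\omega(|p-p'|)\le0\qquad\text{for }p,p'\in\R^2,\ |p-p'|\le1 .
\]
This implies $|\nabla u|\le2K$.

If the claim fails, then by decay and periodicity the left side has a positive maximum at some $(p,p')$. Since $\omega(1)>2C_0$, we have $0<|p-p'|<1$. Translating both points together shows that $\nabla u(p)=\nabla u(p')$ and that $Z:=D^2u(p)-D^2u(p')$ is negative semidefinite. Moving them in opposite directions along $e:=(p-p')/|p-p'|$ shows that $Ze\cdot e\le4\omega''=-8K$. Subtracting the equations at $p$ and $p'$, we get
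\[
-2C_0\le\mathfrak a(\nabla u(p)):Z\le\xi_1\tr Z\le-8K\xi_1 ,
\]
contrary to the choice of $K$.
\end{proof}

\subsection{Uniform regularity and the amplitude equation}
For the rest of this section fix $M<q_1$. All constants are uniform over $(u,\lambda)\in\Sol_M$. The \emph{amplitude} of $u$ is $A:=Pu$. It is positive, even and uniformly bounded, and it decreases to zero on $[0,\infty)$.

\begin{lemma}[The amplitude controls the solution]\label{harnack}
For all $m\ge0$ and $r>0$,
\[
|D^mu(x',y)|\le C_{m,r}\,A(x)\qquad\text{whenever }|x'-x|\le r .
\]
\end{lemma}

\begin{proof}
The functions $u_x$ and $u_y$ are bounded solutions of $Lw=0$ on $\R^2$, so they are uniformly H\"older continuous by De Giorgi--Nash. Schauder estimates then bound every derivative of $u$. Now regard \eqref{pde} as a homogeneous linear equation for $u$, with coefficients $\W'(|\nabla u|^2)$ and $b(u,\lambda)/u$. These are uniformly bounded with all their derivatives. Since $|u(\cdot,y)|\le u(\cdot,0)$, the linear Schauder estimates give
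\[
|D^mu(x',y)|\le C_m\max_{|x''-x|\le r+1}u(x'',0).
\]
By Harnack's inequality on $[x-r-1,x+r+1]\times[-1,1]\subset\Omega$, this maximum is at most $C_r\min_{|y|\le1}u(x,y)$. The last minimum is at most a constant times $A(x)$.
\end{proof}

\begin{lemma}[Amplitude equation]\label{amplitude}
There is a constant $\gamma_0>0$ such that, for every $(u,\lambda)\in\Sol_M$,
\begin{equation}\label{ode}
A''=\lambda A-\gamma(x)A^3\qquad\text{with }|\gamma|\le\gamma_0 .
\end{equation}
If $(u_n,\lambda_n)\in\Sol_M$ and $x_n\in\R$ satisfy $\lambda_n\to0$ and $A_n(x_n)\to0$, then
\begin{equation}\label{shape}
\frac{Ju_n(x_n,\cdot)}{A_n(x_n)}\to J\varphi\quad\text{uniformly},\qquad \gamma_n(x_n)\to\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Applying $P$ to \eqref{split} gives \eqref{ode} with $\gamma:=A^{-3}P\NN(Ju,\lambda)$. This is bounded by Lemma~\ref{harnack}.

By the same lemma, the functions $u_n(\cdot+x_n,\cdot)/A_n(x_n)$ are precompact in $C^2_{\mathrm{loc}}(\R^2)$. Any limit $h$ is nonnegative in $\Omega$, and solves $\Delta h+h=0$ by \eqref{split}. Write $h=\sum h_k(x)\cos ky$, the sum being over odd $k\ge1$. Then $h_k''=(k^2-1)h_k$ and $h_1(0)=1$. The function $h_1$ is affine and nonnegative, so $h_1\equiv1$. Since $|\cos ky|\le k\cos y$ on $I$, we have $|h_k|\le k$ on $\R$, which forces $h_k=0$ for $k\ge3$. Hence $h=\varphi$. This gives the first limit in \eqref{shape}, and the second follows because $P\NN_3(J\varphi)=\kappa$.
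\end{proof}

Multiply \eqref{ode} by $A'$ and integrate over $[x,\infty)$. For $x\ge0$ we obtain
\begin{equation}\label{first}
A'(x)^2=\lambda A(x)^2-\tfrac12\bar\gamma(x)A(x)^4,\qquad \bar\gamma(x):=\frac1{A(x)^4}\int_x^\infty\gamma\,(-A^4)' .
\end{equation}
Because $A$ decreases, $\bar\gamma(x)$ is an average of $\gamma$ over $[x,\infty)$. Since $A'(0)=0$, we have in particular
\begin{equation}\label{crest}
\bar\gamma(0)A(0)^2=2\lambda .
\end{equation}

\subsection{Bounds on the loading parameter and compactness}
We draw two conclusions from \eqref{first}. The first keeps the curve from returning to $\lambda=0$.

\begin{lemma}[Lower bound on $\lambda$]\label{lower}
On $\Sol_M\setminus\Cloc$, the parameter $\lambda$ is bounded away from zero.
\end{lemma}

\begin{proof}
Let $(u_n,\epsilon_n^2)\in\Sol_M$ with $\epsilon_n\to0^+$. We show that these solutions eventually lie on $\Cloc$.

By \eqref{shape} there is $\delta>0$ such that $\gamma(x)\ge\kappa/2$ whenever $\lambda\le\delta$ and $A(x)\le\delta$. For large $n$, identity \eqref{first} then shows that
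\[
A_n(x)\le\delta\quad\Longrightarrow\quad A_n(x)^2\le4\epsilon_n^2/\kappa<\delta^2 .
\]
Thus $A_n$ never takes the value $\delta$. As it vanishes at infinity, $A_n^2\le4\epsilon_n^2/\kappa$ on all of $\R$. Consequently \eqref{shape} holds for every choice of $x_n$, that is, uniformly in $x$.

By \eqref{ode} and \eqref{crest}, the bounded functions $V_n(t):=\epsilon_n^{-1}A_n(t/\epsilon_n)$ satisfy
\[
V_n''=V_n-\kappa V_n^3+o(1),\qquad V_n'(0)=0,\qquad V_n(0)\to\sqrt{2/\kappa}.
\]
So $V_n\to V$ locally uniformly. The convergence is uniform on $\R$, because the $V_n$ are positive and decreasing in $|t|$ and $V$ vanishes at infinity. With \eqref{shape} this gives $R_{\epsilon_n}^{-1}Ju_n\to VJ\varphi$ uniformly, and Theorem~\ref{local}(c) applies.
\end{proof}

\begin{proposition}[Compactness or front]\label{dichotomy}
Every sequence $(u_n,\lambda_n)$ in $\Sol_M\setminus\Cloc$ has a subsequence for which one of the following holds.
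\begin{enumerate}[label=\textup{(\alph*)}]
\item It converges in $\OO$.
\item $\|u_n\|_X\to\infty$, and there are $x_n\to\infty$ such that $u_n(\cdot+x_n,\cdot)$ converges in $C^3_{\mathrm{loc}}(\overline\Omega)$ to a front.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{sup} and~\ref{lower} we may assume that $\lambda_n\to\lambda>0$. By \eqref{crest}, $A_n(0)^2\ge2\lambda_n/\gamma_0$. So there is $x_n>0$ with $A_n(x_n)^2=\lambda_n/\gamma_0$. For $x\ge x_n$, identity \eqref{first} gives $A_n'\le-\sqrt{\lambda_n/2}\,A_n$. By Lemma~\ref{harnack} there is then $c>0$ such that, for every $m$,
\begin{equation}\label{decay}
|D^mu_n(x,y)|\le C_m\min\big\{1,e^{-c(|x|-x_n)}\big\}.
\end{equation}
If $x_n$ has a bounded subsequence, then (a) follows from \eqref{decay}, the Arzel\`a--Ascoli theorem and dominated convergence.

Otherwise $x_n\to\infty$. Then $\|u_n\|_X\to\infty$, since $A_n^2\ge\lambda_n/\gamma_0$ on $[0,x_n]$. By \eqref{decay}, a subsequence of the translates converges in $C^3_{\mathrm{loc}}$ to a solution $\tilde u$ that has bounded derivatives of all orders and vanishes as $x\to+\infty$. It satisfies $\tilde u_x\le0$ in $\Omega$ and $(P\tilde u)(0)^2=\lambda/\gamma_0>0$. Hence it is a front.
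\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The following statement is common to the two models.

\begin{lemma}[Bounded strain forces broadening]\label{end}
Suppose that $s_n\to\infty$ and $|\nabla u(s_n)|_0^2\le M<q_1$. Then a subsequence of $(u(s_n),\lambda(s_n))$ satisfies Proposition~\ref{dichotomy}\textup{(b)}.
\end{lemma}

\begin{proof}
For large $s$ the curve lies in $\Sol\setminus\Cloc$, by Theorems~\ref{abstract} and~\ref{globalmono}. We first exclude alternative (ii) of Theorem~\ref{abstract}. A sequence $(u_n,\lambda_n)$ as in (ii) is bounded in $X\times\R$ and stays away from $\partial\OO$, so it lies in some $\Sol_{M'}$. (In Model II, $|\nabla u_n|_0^2\to q_1$ would give $(\tau_nu_n,\lambda_n)\in\partial\OO$ with $\tau_n\to1$.) By Proposition~\ref{dichotomy} it has a convergent subsequence, contrary to (ii).

Hence $N(s)\to\infty$. This rules out Proposition~\ref{dichotomy}(a) for the sequence in the lemma.
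\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $X$ embeds in $\Cb^{3+\alpha}(\overline\Omega)$, Theorem~\ref{abstract} gives the curve and (b). Part (a) is Theorem~\ref{globalmono}. By Lemma~\ref{gradient}, the whole curve lies in one set $\Sol_M$. So (c) follows from Lemmas~\ref{sup} and~\ref{lower}, (d) from Lemmas~\ref{sup} and~\ref{harnack}, and (e) from Lemma~\ref{end}.
\end{proof}

For Model II we need the following observation from \cite{H}.

\begin{lemma}[Nonexistence of fronts]\label{nofront}
If \eqref{modelII} holds, then \eqref{pde} has no front.
\end{lemma}

\begin{proof}
Let $U\ge0$ be the limit of a front as $x\to-\infty$. Multiply its equation by $U$, integrate by parts, and subtract the identity $\mathcal H=0$. The result is
\begin{equation}\label{identity}
\int_I\big(U_y^2\,\W'(U_y^2)-\W(U_y^2)\big)\,dy+\int_I\big(U\,b(U,\lambda)-2B(U,\lambda)\big)\,dy=0 .
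\end{equation}
The first integral is negative, since $U_y\not\equiv0$. The second is nonpositive, since the concave function $b(\cdot,\lambda)$ lies above its chord on $[0,U]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The curve, (a) and (b) are obtained as before, and (c) is Lemma~\ref{sup}. By Lemmas~\ref{end} and~\ref{nofront}, $|\nabla u(s)|_0^2\to q_1$ as $s\to\infty$. Therefore
\[
0\le\inf_{\overline\Omega}E\big(|\nabla u(s)|^2\big)\le E\big(|\nabla u(s)|_0^2\big)\to0 .\qedhere
\]
\end{proof}

\appendix
\section{Two examples}\label{examples}

These examples justify Remark~\ref{reading}. They are not used in the proofs.

\subsection*{The condition $c_2>0$ cannot be dropped}
Let $\W(q)=q-\frac1{10}q\arctan q$ and $b=(\lambda-1)z$, so that $c_1=-\frac1{10}$ and $c_2=b_1=0$. Then $\W\ge q+c_1q^2$ and
\[
E(q)=1-\frac1{10}\Big(\arctan q+\frac q{1+q^2}+\frac{4q}{(1+q^2)^2}\Big)>\frac12 .
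\]
So \eqref{taylor}--\eqref{modelI} hold. But $q\W'-\W=-\frac1{10}q^2/(1+q^2)$, so \eqref{modelII} holds too. By Lemma~\ref{nofront} there is no front.

\subsection*{The H\"older bound depends on more than $c_1,c_2,b_1$}
Fix $\W$ as in Model I, and for $n\ge1$ take the body force $(\lambda-1)z+z^5\sin^2(nz)$. Each of these is admissible, with $b_1=0$. Let $U_n$ be the limit at $-\infty$ of a front given by Theorem~\ref{thm1}. Its parameter satisfies $0<\lambda_n\le1$, by the proof of Lemma~\ref{sup}.

Suppose that the bound on $|u(s)|_{3+\alpha}$ were independent of $n$. Then $U_n$ is bounded in $C^3(\overline I)$, and the equation bounds $U_n^5\sin^2(nU_n)$ in $C^1(\overline I)$. So the total variation of $z^5\sin^2(nz)$ on $[0,\max U_n]$ stays bounded. This forces $U_n\to0$ uniformly, and hence in $C^1$. For large $n$, the left side of \eqref{identity} is then at most
\[
\int_I\Big(\frac{c_1}2(\partial_yU_n)^4+U_n^6\Big)\,dy .
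\]
This is negative by Poincar\'e's inequality in $L^4$, a contradiction.

\end{document}
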